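# Characterizing strong Steiner ω-categories without assuming freeness or strong loop-freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Gagna, Ozornova and Rovelli characterized strong Steiner ω-categories as those freely generated by a strongly loop-free set of cells. We give characterizations in which freeness, strong loop-freeness, or both are conclusions instead of hypotheses. The main step is to determine exactly which finitely generated ω-categories have Gray tensor products computed by chain complexes. We also show that the strong Steiner complexes and their odd duals are the only two maximal classes of unital, weakly loop-free complexes closed under tensor product.

## 1. Introduction

All ω-categories are strict. A *complex* is an augmented directed complex, and $\lambda\dashv\nu$ is Steiner's adjunction, with unit $\eta$. A *polygraph* is a freely generated ω-category. Standard definitions are recalled in §2.

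### Known results

Steiner [St] proved that if $K$ is a Steiner complex, then $\nu K$ is a polygraph and $\lambda\nu K\cong K$. If $K$ and $L$ are both *strong* Steiner, then $\nu K\otimes\nu L\cong\nu(K\otimes L)$, where $\otimes$ on the left is the Gray product [St, AM].

Ara, Gagna, Ozornova and Rovelli [AGOR] proved that an ω-category is strong Steiner if and only if it is freely generated by a strongly loop-free set. See also [ABGMMM, §17.4]. Campbell [Ca] identified strong Steiner complexes with parity complexes satisfying Street's strong loop-freeness axiom. These characterizations start from free generators and an acyclic order on them.

Weaker sufficient conditions for freeness are given by Forest [Fo], Hadzihasanovic and Kessler [HK], and Chanavat [Ch]. Examples in [HK] show that Steiner's weaker acyclicity condition is not stable under Gray products, and that the strong one is not stable under duals. To my knowledge, no converse showing that freeness and strong loop-freeness are forced was known.

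### New results

We identify a cell with its identities. An $n$-cell is *trivial* if it is an $(n-1)$-cell. We write $d_p^-x$ and $d_p^+x$ for the $p$-source and $p$-target of $x$.

A *generating set* of $C$ is a graded set $E$ of cells such that $E_0=C_0$ and every $n$-cell is a composite of elements of $E_n$ and $(n-1)$-cells. Relations are allowed. Let $\operatorname{supp}_n(x)$ be the set of elements of $E_n$ occurring in some such expression for $x$. We call $E$:

- *strongly loop-free* if it has a partial order with $u<e<v$ whenever $e\in E_n$, $p<n$, $u\in\operatorname{supp}_p(d_p^-e)$ and $v\in\operatorname{supp}_p(d_p^+e)$;
- *fork-free* if $\operatorname{supp}_{n-1}(d_{n-1}^-e)$ and $\operatorname{supp}_{n-1}(d_{n-1}^-e')$ are disjoint whenever $n\geq1$ and $e\ne e'$ lie in a common set $\operatorname{supp}_n(x)$.

For free generating sets the first condition is that of [AGOR]. The second adapts a condition of Street [Str] and Forest [Fo].

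A complex $L$ is *sharp* if every nonzero positive chain $c$ satisfies $\varepsilon c>0$ in degree $0$, and $\partial c\neq0$ in positive degrees. No basis is required. We say that $C$ satisfies *Steiner's formula* if the canonical ω-functor
$$\varphi_L\colon C\otimes\nu L\longrightarrow\nu(\lambda C\otimes L)$$
is an isomorphism for every sharp $L$.

A *factor* of a cell is a cell occurring in some expression of it as a composite. We call $C$ *principal* if it is generated by finitely many factors of a single cell. Orientals, cubes and objects of $\Theta$ are principal.

**Theorem A.** *For an ω-category $C$, the following are equivalent.*

- (a) *$C$ is strong Steiner.*
- (b) *$C$ has a strongly loop-free, fork-free generating set.*
- (c) *$C\otimes D$ is Steiner for every Steiner ω-category $D$.*
- (d) *$C\otimes D$ is Steiner for every finitely generated strong Steiner ω-category $D$.*

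*If $C$ is principal, they are also equivalent to:*

- (e) *$C$ satisfies Steiner's formula.*

Condition (b) replaces the freeness hypothesis of [AGOR] by an elementary condition. Condition (e) assumes no freeness, no basis and no order. It comes from a more general theorem.

Call $C$ *graded* if, for each $n\geq1$, there is a function $\ell$ from $n$-cells to $\mathbb N$ that is additive under composition and vanishes exactly on the trivial $n$-cells. Every polygraph is graded. Call a unital complex $K$ *locally strong Steiner* if, for every cell $x$ of $\nu K$, the smallest subcomplex $K_x$ containing the entries of $x$ is strong Steiner. The idea of imposing acyclicity one diagram at a time appears, for molecules, in [HK, Ch].

**Theorem B.** *Let $C$ be an ω-category that is finitely generated or graded. Then $C$ satisfies Steiner's formula if and only if $C\cong\nu K$ for a locally strong Steiner complex $K$. In that case $C$ is a polygraph.*

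The "if" direction extends the known formula $\nu K\otimes\nu L\cong\nu(K\otimes L)$ in both variables. The "only if" direction shows that the first variable cannot be extended further among finitely generated or graded ω-categories.

The last result concerns *weak loop-freeness*, the acyclicity axiom shared by Street's parity complexes and Forest's torsion-free complexes.

**Theorem C.** *Let $\mathcal K$ be a class of unital, weakly loop-free complexes that is closed under $\otimes$. Then either all its members are strong Steiner, or all their odd duals are. There are exactly two maximal such classes.*

## 2. Preliminaries

**Cells.** We write $c\ge c'$ if $c-c'$ is positive. A cell of $\nu K$ is a table of positive chains $x_p^\pm\in K_p$, almost all zero, with
$$\partial x_{p+1}^\pm=x_p^+-x_p^-,\qquad \varepsilon x_0^\pm=1.$$
An $n$-cell has *top entry* $x_n=x_n^\pm$. Composition is written in diagrammatic order and is given by $x*_ky=x+y-d_k^+x$. The *table* of a cell $x$ of an arbitrary ω-category is $\eta x$; its entries are $x_p^\pm=[d_p^\pm x]$.

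**Bases.** Suppose $K$ has a basis. Let $[b:u]$ be the coefficient of $u$ in $\partial b$. If it is nonzero, $u$ is a positive or negative *face* of $b$, according to its sign. A *subcomplex* is the span of a set of basis elements closed under faces.

Write $\partial^\pm c$ for the positive and negative parts of $\partial c$. The *atom* $\langle b\rangle$ is the table with top entry $b$ and lower entries $\langle b\rangle_p^\pm=\partial^\pm\langle b\rangle_{p+1}^\pm$. It satisfies all the conditions for a cell except possibly the one on $\varepsilon$. The complex is *unital* if all atoms are cells.

We use two kinds of directed graph on the basis.

- $H(K)$ has an edge $u\to b$ when $[b:u]<0$, and an edge $b\to u$ when $[b:u]>0$.
- $G_n(K)$ has, for $|b|>n$, an edge $u\to b$ when $u$ occurs in $\langle b\rangle_n^-$, and an edge $b\to u$ when $u$ occurs in $\langle b\rangle_n^+$.

Every edge of $G_n(K)$ is realized by a path in $H(K)$. A unital complex is *Steiner* if all the $G_n(K)$ are acyclic, and *strong Steiner* if $H(K)$ is acyclic. A (strong) Steiner ω-category is one isomorphic to $\nu K$ for such a $K$.

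A closed walk in $H(K)$, always of positive length, is *flat* if it stays in two consecutive degrees. Following [Ca], $K$ is *weakly loop-free* if it has no flat closed walk. Steiner complexes are weakly loop-free. They are also sharp: in the support of a nonzero positive $n$-chain with $n\geq 1$, an element maximal for $G_{n-1}$ has a positive face that cannot cancel.

The *odd dual* $K^{op}$ is obtained by multiplying $\partial$ on $K_n$ by $(-1)^n$. Its cells and atoms are those of $K$ with the two entries exchanged in each even degree. So this duality preserves unital, Steiner and sharp complexes. We use the convention
$$\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b,$$
for which $(K\otimes L)^{op}\cong L^{op}\otimes K^{op}$.

**Quoted results.**

**(F1)** [St, §§5–6] If $K$ is Steiner, then $\nu K$ is freely generated by its atoms and the counit $\lambda\nu K\to K$ is an isomorphism.

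**(F2)** [AGOR] If $F$ is a polygraph, its generators form a basis of $\lambda F$. They are strongly loop-free if and only if $F$ is strong Steiner. In that case $\lambda F$ is strong Steiner and $\eta_F$ is an isomorphism.

**(F3)** [St; AM, Appendix A] The Gray product preserves colimits in each variable, and $\lambda$ is strong monoidal. By adjunction this gives $\varphi_L$ and a natural map $\psi\colon\nu K\otimes\nu L\to\nu(K\otimes L)$. An $i$-cell $x$ and a $j$-cell $y$ determine an $(i+j)$-cell $x\otimes y$, with
$$\psi(x\otimes y)_n^\alpha=\sum_{p+q=n}x_p^\alpha\otimes y_q^{(-1)^p\alpha}.$$
If $K,L$ are unital, so is $K\otimes L$, and $\langle a\otimes b\rangle=\psi(\langle a\rangle\otimes\langle b\rangle)$. If $K,L$ are strong Steiner, so is $K\otimes L$.

**(F4)** [Ha, Chapter 1; see also AL, §3] A Gray product of polygraphs is freely generated by the tensor products of their generators. Since every ω-category is a colimit of polygraphs, the cells $x\otimes y$ form a generating set of any Gray product.

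**Closures.** For a cell $x$ of a polygraph $F$, let $\operatorname{cl}(x)$ be the finite set of generators of the smallest subpolygraph containing $x$. This is Makkai's support [Ma]. It satisfies
$$\operatorname{cl}(x*_ky)=\operatorname{cl}(x)\cup\operatorname{cl}(y),\qquad \operatorname{cl}(e)=\{e\}\cup\operatorname{cl}(d_{n-1}^-e)\cup\operatorname{cl}(d_{n-1}^+e)$$
for an $n$-generator $e$. It spans a subcomplex of $\lambda F$ containing the entries of $x$. If $x$ is an $n$-cell, then $\operatorname{cl}(x)$ has no elements of dimension greater than $n$, and those of dimension $n$ are the ones occurring in $[x]$.

## 3. Three lemmas

The first lemma uses a variant of the excision of extremals of Street and Steiner.

**Lemma 1.** *Let $M$ be a sharp complex with a basis such that $H(M)$ is acyclic. For every cell $y$ of $\nu M$, the subcomplex $M_y$ is unital, hence strong Steiner.*

*Proof.* It suffices to show that $\langle b\rangle$ is a cell whenever $b$ occurs in an entry of a cell, because the faces of $b$ then occur in the cell $\langle b\rangle$. Passing to a source or target, assume that $b$ occurs in the top entry of an $n$-cell $y$.

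Choose a linear order on the basis extending $H(M)$. For $p<n$, the elements of $\langle b\rangle_p^-$ are less than $b$, and those of $\langle b\rangle_p^+$ are greater than $b$.

By descending induction on $p$, we modify $y$ so that
$$y_q^\pm=\langle b\rangle_q^\pm\quad(q>p),\qquad y_p^\pm=\langle b\rangle_p^\pm+r\quad\text{with }r\ge0.$$
This holds for $p=n$. Suppose it holds for some $p\geq1$. Write $r=r'+r''$, where $r'$ is supported on elements $\le b$ and $r''$ on elements $>b$. Replace $y_p^\pm$ by $\langle b\rangle_p^\pm$, and replace the entries in degree $p-1$ by
$$w^-=y_{p-1}^-+\partial r',\qquad w^+=y_{p-1}^+-\partial r''.$$
The boundary and augmentation equations still hold. In particular,
$$w^--\langle b\rangle_{p-1}^-=w^+-\langle b\rangle_{p-1}^+ .$$
On the left, every $v>b$ has nonnegative coefficient, since it neither occurs in $\langle b\rangle_{p-1}^-$ nor is a negative face of an element $\le b$. Similarly, every $v<b$ has nonnegative coefficient on the right. So the common value is positive, which completes the step.

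At $p=0$ we obtain $\varepsilon\langle b\rangle_0^\pm\le1$. If $c$ is a nonzero positive chain of positive degree, then both $\partial^\pm c$ are nonzero: otherwise one of $\pm\partial c$ would be a nonzero positive chain killed by $\partial$ or $\varepsilon$. Hence $\langle b\rangle_0^\pm\neq0$, and sharpness gives $\varepsilon\langle b\rangle_0^\pm=1$. ∎

**Lemma 2.** *If $K$ is strong Steiner and $L$ is Steiner, then $K\otimes L$ is Steiner and $\psi\colon\nu K\otimes\nu L\to\nu(K\otimes L)$ is an isomorphism.*

*Proof.* By (F3), $K\otimes L$ is unital, and along an edge of $G_n(K\otimes L)$ the first coordinate either stays fixed or follows a path of $H(K)$. On a cycle it is therefore a constant $a$. The second coordinates then form a cycle of $G_{n-|a|}(L)$ or of its reverse, which is impossible.

By (F1), (F3) and (F4), $\psi$ is an ω-functor between polygraphs that restricts to a bijection on generators. So it is an isomorphism. ∎

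**Lemma 3.** *Let $y$ be a cell of a polygraph, and let $u\in\operatorname{cl}(y)$ have dimension $p$. There are positive $(p+1)$-chains $c^\pm$ supported in $\operatorname{cl}(y)$ with*
$$y_p^-+\partial c^-=y_p^+-\partial c^+\ge u.$$

*Proof.* Induct on the dimension of $y$ and on the length of an expression for it.

Let $y$ be an $n$-generator. If $p=n$, take $c^\pm=0$. Otherwise $u\in\operatorname{cl}(d_{n-1}^\alpha y)$ for some sign $\alpha$. If $p=n-1$, take $c^\alpha=0$ and $c^{-\alpha}=y$. If $p<n-1$, use the chains for $d_{n-1}^\alpha y$.

Let $y=y'*_ky''$. If $u\in\operatorname{cl}(y')$, use the chains for $y'$, adding $(y'')_{p+1}^+$ to $c^+$ when $p\ge k$. If $u\in\operatorname{cl}(y'')$, use the chains for $y''$, adding $(y')_{p+1}^-$ to $c^-$ when $p\geq k$. ∎

## 4. The universal cell over a given cell

Both directions of Theorem B rest on one construction: a complex $U$ classifying the cells of $\nu(K\otimes L)$ with a given projection to $K$.

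Let $\theta$ be a disk $D_N$ or a free composable pair $D_N\sqcup_{D_k}D_N$, and let $T=\lambda\theta$. Both $T$ and $T^{op}$ are strong Steiner. Each generator $t$ of positive dimension has generators $t^-,t^+$ as its source and target.

Let $F$ be a polygraph, $K=\lambda F$, and $X\colon\theta\to F$ an ω-functor. Put $S_t=\operatorname{cl}(Xt)$, and let $K_X\subseteq K$ be the span of the union of the $S_t$.

Define $U_X$ to have the finite basis of symbols $(u,t)$ with $u\in S_t$, in degree $|t|-|u|$. Set $(u,t)=0$ when $u\notin S_t$. In degree $0$, let $\varepsilon(u,t)$ be the coefficient of $u$ in $[Xt]$. For $|u|<|t|$, set
$$(-1)^{|u|}\partial(u,t)=(u,t^+)-(u,t^-)-\sum_b[b:u]\,(b,t).\tag{1}$$
If $u\notin S_t$, every term on the right is zero, so (1) holds in that case too.

Extend the symbols bilinearly. Applying (1) twice gives
$$\partial\partial(u,t)=(u,\partial\partial t)-\sum_{b,c}[c:b][b:u]\,(c,t)=0.$$
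In degree $1$, $\pm\varepsilon\partial(u,t)$ is the coefficient of $u$ in $[Xt^+]-[Xt^-]-\partial[Xt]=0$. So $U_X$ is a complex. By (1),
$$\gamma_X\colon T\to K_X\otimes U_X,\qquad t\mapsto\sum_u u\otimes(u,t)$$
is a morphism of complexes, and $(1\otimes\varepsilon)\gamma_X=\lambda X$.

**Proposition 4.**

1. *If $L$ is sharp, every morphism $z\colon T\to K\otimes L$ with $(1\otimes\varepsilon)z=\lambda X$ equals $(1\otimes f)\gamma_X$ for a unique $f\colon U_X\to L$.*
2. *If $\theta$ is a disk, then $U_X$ is sharp.*
3. *If $K_X$ is strong Steiner, then $U_X$ is Steiner.*

*Proof.* (1) Write $z(t)=\sum_u u\otimes z(u,t)$. The chains $z(u,t)$ are positive. Comparing coefficients shows that they satisfy equation (1) and have the prescribed augmentations.

It remains to show that $z(u,t)=0$ for $u\notin S_t$. Induct on $|t|-|u|$. In degree $0$, this chain has augmentation zero. In positive degree, it is a cycle by equation (1) and the inductive hypothesis. In either case it vanishes by sharpness. So $f(u,t)=z(u,t)$ is the required morphism, and it is the only possible one.

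(2) Basis elements of degree $0$ have positive augmentation. Suppose that
$$a=\sum_{u,t}\mu_t(u)\,(u,t)$$
is a nonzero positive cycle of degree $j\ge1$. Regard each $\mu_t$ as a nonnegative linear form supported on $S_t$. Choose $t$ of least dimension $n$ with $\mu_t\neq0$, and put $p=n-j$ and $y=Xt$.

Let $u\in S_{t^\pm}$ have dimension $p$. By minimality of $n$, the coefficient of $(u,t^\pm)$ in $\partial a$ is, up to sign, $\sum_{|t'|=n}\mu_{t'}(u)$. Thus $\mu_t(u)=0$. In particular, $\mu_t(y_p^\pm)=0$.

Let $b\in S_t$ have dimension $p+1$. The vanishing of the coefficient of $(b,t)$ in $\partial a$ gives
$$\mu_t(\partial b)=-\sum_{|t'|=n+1}[t':t]\,\mu_{t'}(b).$$
In a disk, the sign $[t':t]$ does not depend on $t'$. So the numbers $\mu_t(\partial b)$ are either all nonnegative or all nonpositive.

For any $u\in S_t$ of dimension $p$, Lemma 3 now gives
$$\mu_t(u)\le\mu_t(\partial c^-)=-\mu_t(\partial c^+).$$
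One of the last two expressions is nonpositive. Hence $\mu_t=0$, a contradiction.

(3) In $U_X^{op}$, the boundary of $(u,t)$ is $(-1)^{|t|}$ times the right side of equation (1). So each edge of $H(U_X^{op})$ does one of two things:

- it moves $t$ along an edge of $H(T^{op})$; or
- it fixes $t$ and moves $u$ along an edge of $H(K_X)$, forwards if $|t|$ is even and backwards if $|t|$ is odd.

Hence $H(U_X^{op})$ is acyclic.

It remains to prove unitality. The element $(u,t)$ lies in the subcomplex obtained by restricting $X$ to the disk generated by $t$. So we may assume that $\theta$ is a disk, and then $U_X^{op}$ is sharp by part (2).

The entries of the cell $(\varepsilon\otimes1)\gamma_X$ are the chains $\sum_{|v|=0}(v,t)$. Since $K_X$ is unital, each $u\in S_t$ is a vertex or has a vertex $v$ as an iterated face. In the latter case $(u,t)$ is an iterated face of $(v,t)$. So the smallest subcomplex containing these entries is all of $U_X$. By Lemma 1, $U_X^{op}$ is strong Steiner. Therefore $U_X$ is Steiner. ∎

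## 5. Proof of Theorem B: sufficiency

**Lemma 5.** *Let $K$ be locally strong Steiner. Then $\nu K$ is freely generated by its atoms, and $\lambda\nu K\cong K$. For each cell $x$, the set $\operatorname{cl}(x)$ is the basis of $K_x$, and all factors of $x$ lie in $\nu K_x$.*

*Proof.* Suppose $x=y*_kz$. Every entry of $y$ or $z$ is bounded above by an entry of $x$, except possibly $y_k^+=z_k^-=x_k^-+\partial y_{k+1}^-$. This entry also lies in $K_x$. So $y,z\in\nu K_x$.

Thus every cell lies in a least $\nu K'$ with $K'\subseteq K$ a strong Steiner subcomplex, and every composable pair lies in some such $\nu K'$. It follows that a compatible family of ω-functors out of these $\nu K'$ glues uniquely to an ω-functor out of $\nu K$. The same holds for their $n$-truncations. So the universal property of free generation by atoms passes from the $\nu K'$ to $\nu K$.

The counit is an isomorphism by (F2). Finally, $x$ lies in the subpolygraph $\nu K_x$, while $\operatorname{cl}(x)$ spans a subcomplex containing the entries of $x$. So $\operatorname{cl}(x)$ is the basis of $K_x$. ∎

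Let $K$ be locally strong Steiner and $L$ sharp. By Lemma 5, it suffices to show that $\psi\colon\nu K\otimes\nu L\to\nu(K\otimes L)$ is bijective.

Take a strong Steiner subcomplex $K'\subseteq K$, a Steiner complex $M$, and a morphism $g\colon M\to L$. Lemma 2 gives an ω-functor
$$\rho_{K',g}\colon\nu(K'\otimes M)\cong\nu K'\otimes\nu M\longrightarrow\nu K\otimes\nu L$$
with $\psi\rho_{K',g}=\nu(1\otimes g)$. Call a cell *tame* if it lies in the image of some $\rho_{K',g}$.

*Every ω-functor $z\colon\theta\to\nu(K\otimes L)$ has a lift along $\psi$ with tame values.* Let $X\colon\theta\to\nu K$ be its projection. Then $K_X=K_x$, where $x$ is the composite of $X$, so $K_X$ is strong Steiner. By Proposition 4, $U_X$ is Steiner and $z=(1\otimes f)\gamma_X$ for a unique $f$. The required lift is
$$\sigma(z)=\rho_{K_X,f}\,\gamma_X.$$

*Every tame $N$-cell $w$ equals $\sigma(\psi w)$.* Write $w=\rho_{K',g}(z')$. Replacing $z'$ by $d_N^-z'$, we may assume that $z'$ is an $N$-cell. It has the same projection $X$ as $\psi w$, so $K_X\subseteq K'$. By Proposition 4(1), $z'=(1\otimes f')\gamma_X$ for some $f'\colon U_X\to M$. Then $\psi w=(1\otimes gf')\gamma_X$, and naturality gives
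$$w=\rho_{K_X,gf'}(\gamma_X)=\sigma(\psi w).$$

So $\psi$ restricts to a bijection from tame cells onto $\nu(K\otimes L)$.

If $w,w'$ are tame and composable, lift the composable pair $(\psi w,\psi w')$ with tame values. By the injectivity just proved, the lift is $(w,w')$. Hence their composite is tame.

Each cell $x\otimes y$, with $y$ a $j$-cell, is tame: take $K'=K_x$ and $M=\lambda D_j$. By (F4), all cells are tame. Hence $\psi$ is an isomorphism. ∎

## 6. Proof of Theorem B: necessity

Suppose that $C$ satisfies Steiner's formula, and put $K=\lambda C$. The case $L=\mathbb Z$ says that $\eta_C$ is an isomorphism, so we identify $C$ with $\nu K$. An $n$-cell is then trivial exactly when its top entry is zero.

**Lemma 6.** *The complex $K$ is sharp. If $C$ is finitely generated, then it is graded.*

*Proof.* We may assume that $C$ has an object $v$. If $L$ is sharp, then so is $\mathbb Z\oplus L$, and $\nu(\mathbb Z\oplus L)=D_0\sqcup\nu L$. Thus each cell in the image of $\varphi_{\mathbb Z\oplus L}$ lies in one summand of $K\oplus(K\otimes L)$.

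A nonzero positive cycle $c\in(K\otimes L)_n$ with $n\geq1$ would give a cell with entries $(v,0)$ in degree $0$, $(0,c)$ in degree $n$, and zero elsewhere. This cell lies in neither summand, so there is no such cycle. Taking $L=\mathbb Z$, and using $K_0=\mathbb Z[C_0]$, we see that $K$ is sharp.

Now let $L$ have two vertices $0,1$, with $L_1=\mathbb Z\iota$, $\partial\iota=1-0$, and *all* of $L_1$ positive. This complex is sharp. Suppose $a$ and $-a$ are both positive in $K_n$, with $n\geq1$. Since $\partial a$ is a difference of positive chains, the cycle
$$\partial(a\otimes\iota)=\partial a\otimes\iota+(-1)^n(a\otimes1-a\otimes0)$$
is positive. Hence it vanishes, and $a=0$.

If $C$ is finitely generated, the positive monoid of $K_n$ has finitely many nonzero generators, and they generate the group $K_n$. By the previous paragraph, no nontrivial nonnegative combination of them vanishes, even in $K_n\otimes\mathbb Q$. By Gordan's theorem of the alternative, some homomorphism $K_n\to\mathbb Z$ is strictly positive on all of them. This gives a grading. ∎

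So in both cases of the theorem $C$ is graded. The grading induces homomorphisms $\ell\colon K_n\to\mathbb Z$ that are strictly positive on nonzero positive chains; in degree $0$ use $\varepsilon$. In particular, $\le$ is antisymmetric on $K$.

We now obtain an order on generators by decomposing the universal cell.

**Lemma 7.** *Let $F$ be a polygraph, $\pi\colon F\to C$ an ω-functor, and $x$ a cell of $F$. For $b\in\operatorname{cl}(x)$, put $\bar b=[\pi b]\in K_{|b|}$. There are homogeneous positive chains $c_1,\dots,c_r$ of $K$ and integers $m_k(b)\geq0$, zero unless $|b|=|c_k|$, such that the linear maps*
$$a_j(b)=\sum_{k\le j}m_k(b)\,c_k\qquad(0\le j\le r)$$
*satisfy $a_r(b)=\bar b$ and*
$$\partial a_j(b)\ \ge\ a_j(\partial b)\qquad(|b|\geq1).\tag{2}$$

*Proof.* Represent $x$ by $X\colon D_N\to F$ with $N\geq1$, and let $\top$ be the top generator of $D_N$. Put $U=U_X$.

Call an $N$-cell $z$ of $\nu(K\otimes U)$ *serial* if $z_N=\sum_{k=1}^r c_k\otimes h_k$, where $c_k,h_k$ are homogeneous positive chains whose degrees sum to $N$, and
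$$z_{N-1}^-+\partial\sum_{k\le j}c_k\otimes h_k\ \ge0\qquad(0\le j\le r).\tag{3}$$
Trivial $N$-cells are serial, with $r=0$. The images of the $N$-dimensional generators in (F4) are serial, with $r=1$.

A composite $z'*_iz''$ of serial cells is serial: concatenate the two lists. For $i=N-1$ this is immediate. For $i<N-1$, each expression (3) is either one for $z'$ plus $(z'')_{N-1}^-$, or one for $z''$ plus $(z')_{N-1}^+$.

By Proposition 4(2), $U$ is sharp, so $\varphi_U$ is surjective. Hence every $N$-cell is serial. Apply this to $z=(\lambda\pi\otimes1)\gamma_X$, whose top entry is $\sum_b\bar b\otimes(b,\top)$. Let $m_k(b)$ be the coefficient of $(b,\top)$ in $h_k$. Then $a_r(b)=\bar b$.

The element $(b,\top)$ does not occur in $z_{N-1}^-$, and it is a face only of elements $(u,\top)$. By (1), its coefficient in (3) is $\partial a_j(b)-a_j(\partial b)$. This coefficient is positive, which proves (2). ∎

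Call a nontrivial $n$-cell *irreducible* if it is not a $*_{n-1}$-composite of two nontrivial $n$-cells. By the description of $\nu K$, the $*_{n-1}$-factorizations of an $n$-cell $e$ correspond to the chains $a$ with
$$0\le a\le e_n,\qquad e_{n-1}^-+\partial a\ge0.\tag{4}$$
So a nontrivial $e$ is irreducible exactly when the only solutions are $0$ and $e_n$. By induction on $\ell$, every nontrivial $n$-cell is a composite of irreducible ones.

**Lemma 8.** *In Lemma 7, let $n\geq1$. Suppose that $F_{\le n-1}=C_{\le n-1}$, that $\pi$ is the identity there, and that $\pi$ sends $n$-generators to irreducible cells. For each $b\in\operatorname{cl}(x)$ with $|b|\le n$ there is an index $\tau(b)$ such that*
$$a_j(b)=0\quad(j<\tau(b)),\qquad a_j(b)=\bar b\quad(j\geq\tau(b)).$$
*Moreover, $\tau$ strictly increases along the edges of $H(\lambda F)$ between such elements.*

*Proof.* If $|b|<n$, then $\bar b=b$ is a basis element of $K_{|b|}$. So exactly one of the positive summands $m_k(b)c_k$ is nonzero, and $\tau(b)$ exists. Thus $a_j$ is a coordinate projection in degrees below $n$.

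Let $|b|=n$ and $e=\pi b$. By (2),
$$e_{n-1}^-+\partial a_j(b)\ \ge\ \bigl(e_{n-1}^--a_j(e_{n-1}^-)\bigr)+a_j(e_{n-1}^+)\ \ge0.$$
So $a_j(b)$ satisfies (4), and it equals $0$ or $\bar b$. Since $\ell(a_j(b))$ is nondecreasing in $j$, the index $\tau(b)$ exists.

In all cases
$$\bar b=m_{\tau(b)}(b)\,c_{\tau(b)},\tag{5}$$
so elements of different dimensions have different indices. For $|b|\geq1$, inequality (2) at $j=\tau(b)$ and at $j=\tau(b)-1$ reads
$$\sum_{\tau(u)>\tau(b)}[b:u]\,u\ge0,\qquad\sum_{\tau(u)<\tau(b)}[b:u]\,u\le0.$$
Hence the negative faces of $b$ have smaller index, and the positive faces have larger index. ∎

When $K$ has a basis in degrees below $n$, call an $n$-cell $e$ *reduced* if $e_p^\pm=\partial^\pm e_{p+1}^\pm$ for all $p<n$. A reduced cell is determined by its top entry. We prove the following by induction on $n$.

> $C_{\le n}$ is freely generated by reduced cells, and the closure of each of its cells spans a strong Steiner complex.

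This is clear for $n=0$. Assume it for $n-1$, and let $E_n$ be the set of reduced irreducible $n$-cells.

**Step 1: generation.** Let $e$ be irreducible. Form a polygraph $F$ by adjoining to $C_{\le n-1}$ one generator $b$ with the same source and target as $e$, and put $\pi b=e$. Let $M\subseteq\lambda F$ be the span of $\operatorname{cl}(b)$.

The morphism $M\to K$ is injective, since $\ell(e_n)>0$. So $M$ is sharp. By Lemma 8, $H(M)$ is acyclic. By Lemma 1 and (F1), the table of $b$ is a composite of $\langle b\rangle$ and $(n-1)$-cells of $\nu M$.

Let $\hat e$ be the image of $\langle b\rangle$ in $\nu K=C$. It is reduced, and $e$ is a composite of $\hat e$ and $(n-1)$-cells. Since $\hat e_n=e_n$ and $\hat e_{n-1}^-\le e_{n-1}^-$, every solution of (4) for $\hat e$ is a solution for $e$. So $\hat e\in E_n$. It follows that $E_n$ and the $(n-1)$-cells generate $C_{\le n}$.

**Step 2: no relations.** Now let $F$ be obtained by freely adjoining $E_n$ to $C_{\le n-1}$. By Step 1, $\pi\colon F\to C_{\le n}$ is surjective. Suppose $\pi y=\pi y'$. Then $y$ and $y'$ are parallel $n$-cells.

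Adjoin two $(n+1)$-generators $g\colon y\to y'$ and $g'\colon y'\to y$, and send both to the identity of $\pi y$. Apply Lemmas 7 and 8 to $x=g*_ng'$. Since $\bar g=\bar g'=0$, we have $a_j(g)=a_j(g')=0$. Inequality (2) for $g$ and for $g'$ gives
$$a_j([y])=a_j([y'])\qquad\text{for all }j.\tag{6}$$

The function $\tau$ is injective on the $n$-generators in $\operatorname{cl}(x)$. Indeed, if $\tau(e)=\tau(e')=k$, then (5) gives $e_n=mc_k$ and $e'_n=m'c_k$ with $m,m'>0$. Both cells are reduced, so $m'e_0^-=m(e')_0^-$. Applying $\varepsilon$ gives $m=m'$. Hence $e_n=e'_n$, and $e=e'$.

Subtracting (6) at $j=\tau(e)-1$ from (6) at $j=\tau(e)$ now shows that $e$ has the same coefficient in $[y]$ and $[y']$. So $y$ and $y'$ have the same table in $\lambda F$.

Let $P\subseteq F$ be the subpolygraph on $\operatorname{cl}(y)\cup\operatorname{cl}(y')$. Its generators are reduced, so their tables are the atoms of $\lambda P$, which is therefore unital. By Lemma 8, $H(\lambda P)$ is acyclic. Hence $\lambda P$ is strong Steiner.

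The unit $P\to\nu\lambda P$ sends generators bijectively to atoms, so it is an isomorphism by (F1). Therefore $y=y'$, and $\pi$ is an isomorphism. Applying the same argument to the pair $(y,y)$ shows that every closure spans a strong Steiner complex. This completes the induction.

Thus $C$ is a polygraph, $K$ is unital, and every $K_x$ is contained in a strong Steiner subcomplex. So $K$ is locally strong Steiner, and Theorem B is proved. ∎

## 7. Flattening cycles, and Theorem C

Let $I=\lambda D_1$, with basis $0,1,\iota$ and $\partial\iota=1-0$. Note that $I^{op}\cong I$.

**Proposition 9.** *Let $K,L$ be complexes with bases such that $H(K)$ and $H(L^{op})$ both contain cycles. Then $K\otimes I^{\otimes m}\otimes L$ has a flat closed walk for some $m\geq0$.*

*Proof.* Suppose $H(K)$ has a closed walk with degrees in $[p,q]$, where $q-p\ge3$. We construct one in $H(K\otimes I)$ with degrees in $[p+1,q]$.

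Let $v$ be the vertex $1$ of $I$ if $p$ is odd, and the vertex $0$ if $p$ is even. Then $H(K\otimes I)$ has edges
$$b\otimes\iota\to b\otimes v\quad(|b|=p+1),\qquad b\otimes v\to b\otimes\iota\quad(|b|=p+2).$$
Replace each element $b$ of the walk by $b\otimes\iota$ if $|b|\le p+1$, and by $b\otimes v$ otherwise. An edge $b\to b'$ remains an edge unless it joins degrees $p+1$ and $p+2$. In those cases use the paths
$$b\otimes\iota\to b\otimes v\to b'\otimes v\quad(|b|=p+1),\qquad b\otimes v\to b\otimes\iota\to b'\otimes\iota\quad(|b|=p+2).$$
All the degrees lie in $[p+1,q]$, as required.

Iterating, we find $K'=K\otimes I^{\otimes i}$ with a closed walk in degrees $\{p,p+1,p+2\}$ for some $p$. The same argument for $L^{op}$ gives $L'=I^{\otimes j}\otimes L$ such that $(L')^{op}$ has a closed walk in degrees $\{q,q+1,q+2\}$ for some $q$.

If either walk is flat, tensor it with a fixed basis element of the other factor and reverse it if necessary. This gives a flat closed walk in $K'\otimes L'$. So assume that both walks visit all three of their degrees.

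Put $n=p+q+1$, and consider the edges of $H(K'\otimes L')$ between degrees $n$ and $n+1$. Those changing the first coordinate follow $H(K')$. If $|a|+|b|=n+1$, then $(-1)^{|a|}=(-1)^{n+1}(-1)^{|b|}$. So those changing the second coordinate follow $H((L')^{op})$, forwards if $n$ is odd and backwards if $n$ is even. Reverse the second walk if $n$ is even. We may then advance either coordinate along its walk, provided the total degree stays in $\{n,n+1\}$.

Start in bidegree $(p,q+1)$ and repeat the following moves.

1. Advance the second coordinate until its next step would enter degree $q$.
2. Advance the first coordinate once, then the second once, reaching bidegree $(p+1,q)$.
3. Advance the first coordinate until its next step would enter degree $p$.
4. Advance the second coordinate once, then the first once, returning to bidegree $(p,q+1)$.

The total degree is always $n$ or $n+1$. This infinite walk visits finitely many basis elements, so it contains a flat closed walk. ∎

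Let $W$ be the complex with vertices $0,1,2,3$, edges $01,13,02,23,12$, and one $2$-dimensional element $\alpha$ with
$$\partial\alpha=02+23-01-13.$$
Here $ij$ denotes an edge from $i$ to $j$. This complex is strong Steiner, as witnessed by the order
$$0<01<1<13<\alpha<02<12<2<23<3.$$
However, $H(W^{op})$ contains the cycle $2\to12\to1\to01\to\alpha\to23\to2$.

*Proof of Theorem C.* Suppose there are $K,L\in\mathcal K$ such that $H(K)$ and $H(L^{op})$ have cycles. Since $K$ is unital and has an element of positive degree, it contains a copy of $I$ as a subcomplex. So $K\otimes I^{\otimes m}\otimes L$ is a subcomplex of $K^{\otimes(m+1)}\otimes L\in\mathcal K$. By Proposition 9, this contradicts weak loop-freeness for some $m$.

The strong Steiner complexes form one class of the required kind, and their odd duals form another. The complexes $W$ and $W^{op}$ show that neither class contains the other. ∎

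## 8. Proof of Theorem A

**(a) ⇒ (b).** The atoms are strongly loop-free by (F2). They are fork-free by [Fo, Lemma 3.4.5] (see also [Ca, §2]): in a Steiner complex, distinct basis elements occurring in one entry of a cell have no common negative face.

**(b) ⇒ (a).** By (F2), it suffices to show that the generating set $E$ is free. Suppose inductively that $E_{<n}$ freely generates $C_{\le n-1}$. Form $F$ by freely adjoining $E_n$, and let $\pi\colon F\to C_{\le n}$ be the resulting surjection.

The supports involved in the strong loop-freeness of $F$ are all computed in $C_{\le n-1}$. So $F$ is strong Steiner by (F2).

Suppose $\pi x=\pi y$. Then $x$ and $y$ are parallel, so $c=[x]-[y]$ is a cycle of $\lambda F$. It is supported in $\operatorname{supp}_n(\pi x)$. If $c\ne0$, choose $e$ in its support minimal for $H(\lambda F)$, and let $u$ be a negative face of $e$. Since $\partial c=0$, the element $u$ is a face of another element $e'$ of the support. It is not a positive face of $e'$, by minimality. It is not a negative face of $e'$, by fork-freeness. This contradiction shows that $c=0$.

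So $x$ and $y$ have the same table. Since $\eta_F$ is injective, $x=y$.

**(a) ⇒ (c) ⇒ (d).** The first implication is Lemma 2, and the second is immediate.

**(d) ⇒ (a).** Taking $D=D_0$ gives $C\cong\nu K$ with $K$ Steiner. Taking $D=\nu(I^{\otimes m}\otimes W)$ and applying $\lambda$ shows that $K\otimes I^{\otimes m}\otimes W$ is Steiner for every $m$. By Proposition 9, $H(K)$ is acyclic.

**(a) ⇔ (e) for principal $C$.** Theorem B gives (a) ⇒ (e). Conversely, $C$ is finitely generated, so (e) gives $C\cong\nu K$ with $K$ locally strong Steiner. If the factors of $x$ generate $C$, then $\nu K=\nu K_x$ by Lemma 5. Hence $C$ is strong Steiner. ∎

## 9. The hypotheses cannot be dropped

**Fork-freeness in Theorem A(b).** The objects and four sides of a commutative square form a strongly loop-free generating set. The commutative square is not free.

**Principality in Theorem A(e).** Let $K$ have vertices $0,0',1,2,3$, edges $01,02,0'1,0'2,13,23$, and two $2$-dimensional elements with
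$$\partial\alpha=02+23-01-13,\qquad\partial\alpha'=0'1+13-0'2-23.$$
The degree-one entries of a cell are directed paths. A cell involving $\alpha$ must start at $0$, and one involving $\alpha'$ must start at $0'$. So every cell lies in one of the two squares, and $K$ is locally strong Steiner.

However, $13\to\alpha\to23\to\alpha'\to13$ is a flat closed walk. Thus $\nu K$ satisfies Steiner's formula although $K$ is not even weakly loop-free. In particular, Theorem B covers complexes that are neither Steiner complexes, parity complexes nor torsion-free complexes.

**Finite generation or a grading in Theorem B.** The functors $\lambda$, $\nu$ and $\otimes$ preserve filtered colimits. The ordered set $\mathbb Q$ is a filtered colimit of finite linear orders, so it satisfies Steiner's formula. It is not a free category.

## References

- [ABGMMM] D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. Métayer, S. Mimram, *Polygraphs: From Rewriting to Higher Categories*, arXiv:2312.00429.
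- [AGOR] D. Ara, A. Gagna, V. Ozornova, M. Rovelli, *A categorical characterization of strong Steiner ω-categories*, arXiv:2204.12962.
- [AL] D. Ara, M. Lucas, *The folk model category structure on strict ω-categories is monoidal*, arXiv:1909.13564.
- [AM] D. Ara, G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, arXiv:1607.00668.
- [Ca] A. Campbell, *Parity complexes redux*, arXiv:2605.09427.
- [Ch] C. Chanavat, *A strengthened (∞,n)-categorical pasting theorem*, arXiv:2603.22242.
- [Fo] S. Forest, *Unifying notions of pasting diagrams*, arXiv:1903.00282.
- [Ha] A. Hadzihasanovic, *The algebra of entanglement and the geometry of composition*, DPhil thesis, Oxford, 2017.
- [HK] A. Hadzihasanovic, D. Kessler, *Acyclicity conditions on pasting diagrams*, arXiv:2408.16775.
- [Ma] M. Makkai, *The word problem for computads*, manuscript, 2005.
- [St] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004), 175–200.
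- [Str] R. Street, *Parity complexes*, Cahiers Topologie Géom. Différentielle Catég. 32 (1991), 315–343.
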